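\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Brownian particles in a heat-conducting fluid]{Energy-conserving weak solutions to the incompressible Navier--Stokes--Fourier--Vlasov--Fokker--Planck system with finite-entropy data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct global weak solutions for Brownian particles that exchange momentum and heat with a three-dimensional incompressible, viscous, heat-conducting fluid. The data are large and are only required to have finite mass, inertia, energy and entropy. The friction may grow with the temperature, as the Stokes--Einstein relation requires for a gas. If the heat conductivity grows fast enough, the total energy is conserved exactly. If the friction is bounded, existence with an energy inequality holds for constant conductivity as well. The main new estimate combines a weighted Fisher information with compensated integrability. It controls the heat absorbed by the particles without any pointwise bound, from above or below, on their diffusion coefficient.
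\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns a dilute cloud of Brownian particles in a viscous, heat-conducting, incompressible fluid. The two phases exchange momentum and heat. We ask whether global solutions exist when the initial state obeys only the basic physical bounds, and whether these solutions keep their energy.

Let $\Omega\subset\R^3$ be a bounded, connected Lipschitz domain. The fluid has velocity $u(t,x)$, pressure $p(t,x)$ and temperature $\theta(t,x)>0$ in $\Omega$. The particles are described by $f(t,x,v)\ge0$, $(x,v)\in\R^6$, with moments
\[
n:=\int_{\R^3}f\,dv,\qquad j:=\int_{\R^3}vf\,dv,\qquad e:=\int_{\R^3}|v-u|^2f\,dv .
\]
Writing $Du$ for the symmetric gradient, the system reads
\begin{equation}\label{main}
\begin{cases}
\p_tf+v\cdot\nabla_xf=\one_\Omega\,\zeta(\theta)\nabla_v\cdot\big(\theta\nabla_vf+(v-u)f\big),\\
\p_tu+\nabla\cdot(u\otimes u)+\nabla p-\nabla\cdot(2\mu(\theta)Du)=\zeta(\theta)(j-nu),\qquad\nabla\cdot u=0,\\
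\p_t\theta+\nabla\cdot(u\theta)-\nabla\cdot(\kappa(\theta)\nabla\theta)=2\mu(\theta)|Du|^2+\zeta(\theta)(e-3n\theta).
\end{cases}
\end{equation}
On $\p\Omega$ we impose $u=0$ and zero heat flux. The wall confines the fluid but not the particles, which move freely outside $\Omega$. If $\Omega$ is convex, a particle that has left never returns. For particles initially in $\Omega$ the wall is then absorbing, and the part of $f$ outside $\Omega$ records what has been absorbed.

The viscosity $\mu$, friction $\zeta$ and conductivity $\kappa$ are continuous on $[0,\infty)$. For some $C_0\ge1$, $\omega\in[0,\frac12]$ and $\beta\ge0$, we assume
\begin{equation}\label{coef}
C_0^{-1}\le\mu(s)\le C_0(1+s),\qquad 0<\zeta(s)\le C_0(1+s)^\omega,\qquad C_0^{-1}\le\frac{\kappa(s)}{(1+s)^\beta}\le C_0 .
\end{equation}
Two examples are constant coefficients, and
\begin{equation}\label{gas}
\mu(s)=\zeta(s)=1+\sqrt s,\qquad\kappa(s)=1+s^3 .
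\end{equation}
In \eqref{gas} the viscosity grows as in a hard-sphere gas, the friction follows Stokes' law, and the conductivity has the radiative growth used in \cite{FN}.

Kinetic--fluid models with Brownian effects go back at least to \cite{CP}. When the temperature is absent or constant, large-data weak solutions are well understood. See \cite{Ham,BDGM} for models without noise, \cite{MV,CKL} for the Vlasov--Fokker--Planck equation coupled to compressible and incompressible fluids, and \cite{Gen} for non-Maxwellian equilibria. There is also a large-data theory for heat-conducting fluids without particles \cite{Fei,FN,BFM}.

The heat exchange in \eqref{main} is that of the spray model of Boudin et al.\ \cite{BBF}, who considered a compressible carrier. The multidimensional global results we know for this coupling also have a compressible carrier, and they are perturbative. They concern solutions near an equilibrium \cite{MW,LNW,LNX} or near a rarefaction wave \cite{LWW}. We are not aware of a three-dimensional large-data existence theorem, for a compressible or an incompressible carrier.

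Two recent large-data results treat related equations. Bul\'\i\v cek, M\'alek and S\"uli \cite{BMS} prove weak sequential stability, with an energy inequality, for a nonisothermal kinetic model of polymeric fluids. Choi and Song \cite{CS} solve a nonlinear kinetic Fokker--Planck equation whose diffusion coefficient is the temperature of the particles themselves. They assume only finite mass, energy and entropy, and draw compactness from a temperature-weighted Fisher information. In their equation the product of density and temperature is controlled by the kinetic energy. This is not so in \eqref{main}, where the two factors belong to different phases.

We solve the large-data problem for \eqref{main} under the assumptions
\begin{equation}\label{data}
\begin{gathered}
f^0\ge0,\qquad(1+|x|^2+|v|^2+|\log f^0|)f^0\in L^1(\R^6),\\
u^0\in H,\qquad\theta^0>0,\qquad\theta^0,\ \log\theta^0\in L^1(\Omega).
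\end{gathered}
\end{equation}
Here $H$ and $V$ are the closures in $L^2$ and $H^1$ of $\mathcal V:=\{w\in C_c^\infty(\Omega;\R^3):\nabla\cdot w=0\}$. The moment in $x$ is automatically finite if $f^0$ vanishes outside $\Omega$.

The difficulty is already visible in the model equation
\[
\p_tf+v\cdot\nabla_xf=a(t,x)\Delta_vf ,
\]
where $a$ stands for $\zeta(\theta)\theta$. The particles gain kinetic energy at the rate $3\int an\,dx$. The entropy places $n$ only in $L\log L$, while $a$ is unbounded. Thus $an$ is not obviously integrable. Even if it is bounded in $L^1$ along a sequence of approximations, a vanishing mass of particles could absorb a finite amount of heat and carry it to infinite speed. Hypoelliptic gains of integrability such as \cite{GIMV} assume $0<\lambda\le a\le\Lambda$, and neither bound is available. The entropy balance does control $\int a|\nabla_vf|^2/f$, which suggests the following question.
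\begin{quote}
Does the Fisher information with weight $a$ prevent the product $an$ from concentrating?
\end{quote}

\noindent\textbf{Informal integrability principle.}
It does, provided that $a\in L^2_tL^6_x$ and the force on the particles is integrable. The Fisher information prevents a dense cloud from being cold, and transport prevents it from staying hot. When the two bounds are multiplied, the temperature of the cloud cancels and an estimate on $a^{1/2}n^{7/6}$ remains. Proposition \ref{prop:key} is the precise statement.

\subsection{Main results}

Set $Q_T:=(0,T)\times\Omega$ and $Q:=Q_\infty$. The total energy and the negative of the total entropy are
\[
E(t):=\frac12\int_{\R^6}|v|^2f+\int_\Omega\Big(\frac12|u|^2+\theta\Big),\qquad
\mathcal H(t):=\int_{\R^6}f\log f-\int_\Omega\log\theta .
\]
Their values on the initial data are denoted by $E^0$ and $\mathcal H^0$. We omit Lebesgue measure from integrals, and $\mu,\zeta,\kappa$ without an argument are evaluated at $\theta$.

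\begin{theorem}\label{thm1}
Assume \eqref{coef} with $\beta>1+2\omega$, and let the data satisfy \eqref{data}. Then \eqref{main} has a global weak solution $(f,u,\theta)$, with $f\ge0$ and $\theta>0$ a.e., that has the following properties.
\begin{enumerate}[(I)]
\item The map $t\mapsto f(t)$ is weakly continuous in $L^1(\R^6)$, and for every $T>0$,
\begin{gather*}
(1+|x|^2+|v|^2+|\log f|)f\in L^\infty(0,T;L^1(\R^6)),\qquad u\in L^\infty(0,T;H)\cap L^2(0,T;V),\\
\theta,\ \log\theta\in L^\infty(0,T;L^1(\Omega)),\qquad
\theta^{3/2},\ \kappa\nabla\theta,\ \mu|Du|^2,\ \zeta e,\ \zeta\theta n\in L^1(Q_T).
\end{gather*}
\item For every $\varphi\in C_c^\infty([0,\infty)\times\R^6)$,
\[
\int_0^\infty\!\!\int_{\R^6}f(\p_t\varphi+v\cdot\nabla_x\varphi)+\int_{Q\times\R^3}\zeta f\big(\theta\Delta_v\varphi-(v-u)\cdot\nabla_v\varphi\big)+\int_{\R^6}f^0\varphi(0)=0 .
\]
\item For every divergence-free $w\in C_c^\infty([0,\infty)\times\Omega;\R^3)$,
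\[
\int_Q\Big(u\cdot\p_tw+(u\otimes u-2\mu Du):\nabla w+\zeta(j-nu)\cdot w\Big)+\int_\Omega u^0\cdot w(0)=0 .
\]
\item For every nonnegative $\psi\in C_c^\infty([0,\infty)\times\overline\Omega)$,
\[
\int_Q\Big(\kappa\nabla\theta\cdot\nabla\psi-\theta(\p_t\psi+u\cdot\nabla\psi)\Big)-\int_\Omega\theta^0\psi(0)\ge\int_Q\big(2\mu|Du|^2+\zeta(e-3n\theta)\big)\psi .
\]
\item For a.e.\ $(t,x)\in Q$ we have $f(t,x,\cdot)\in W^{1,1}(\R^3)$, and for a.e.\ $t>0$,
\[
\mathcal H(t)+\int_{Q_t}\Big(\frac{\kappa|\nabla\theta|^2}{\theta^2}+\frac{2\mu|Du|^2}{\theta}\Big)+\int_{Q_t\times\R^3}\zeta\,\frac{|\theta\nabla_vf+(v-u)f|^2}{\theta f}\le\mathcal H^0 .
\]
\item The total energy is conserved: $E(t)=E^0$ for a.e.\ $t>0$. Moreover, $|v|^3f\in L^1(Q_T\times\R^3)$ for every $T>0$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm1} covers \eqref{gas}, and also constant friction with any $\beta>1$. When the friction is bounded, existence requires no growth of the conductivity.

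\begin{theorem}\label{thm2}
Assume \eqref{coef} with $\omega=0$ and any $\beta\ge0$, and let the data satisfy \eqref{data}. Then there is a triple $(f,u,\theta)$, with $f\ge0$ and $\theta>0$ a.e., that satisfies (I)--(V) of Theorem \ref{thm1} and $E(t)\le E^0$ for a.e.\ $t>0$.
\end{theorem}

\begin{remark}
We comment on the notion of solution and on the scope of the results.
\begin{enumerate}
\item Pairing a thermal inequality with a balance of total energy is the formulation of Feireisl \cite{Fei}. The inequality in (IV) allows for a possible failure of the energy equality for $u$. Indeed, in both theorems $\zeta|v|^2f\in L^1(Q_T\times\R^3)$, so (II) implies the exact balance of the particles' kinetic energy. If $u$ satisfies its own energy equality, adding the three balances shows that (IV) is an equality.
\item We do not claim that the condition $\beta>1+2\omega$ is optimal. For constant conductivity we do not know whether the energy is conserved under \eqref{data}. Uniqueness and compressible carriers are not addressed.
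\end{enumerate}
\end{remark}

\subsection{Strategy of proof}\ 

\medskip\noindent\textbf{Step 1: Regularization.}
We use a Galerkin scheme for $u$ and truncate the temperature in the exchange terms. The same truncation is made in both phases, so the exchange still cancels in the total energy.

\medskip\noindent\textbf{Step 2: The absorbed heat.}
All remaining estimates are expressed through the single quantity $Y=\int_{Q_T}\zeta\theta n$. Proposition \ref{prop:key} then gives $Y\le C(1+Y)^{20/27}$, which closes the estimates.

\medskip\noindent\textbf{Step 3: Passage to the limit.}
The fluid variables converge strongly and $f$ converges weakly. The Fisher information of the upper level sets of $f$ shows that $\zeta\theta f$ does not concentrate at bounded velocities. This yields (I)--(V).

\medskip\noindent\textbf{Step 4: Conservation of energy.}
Energy can reach very fast particles by heating or by drag. Proposition \ref{prop:key} excludes the first route. The second is excluded by a gain of one velocity moment in $\Omega$. For this we use the multiplier of Lions and Perthame \cite{LP}, in the form applied to Fokker--Planck equations with rough coefficients in \cite{CS}.

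\subsection{Organization of the paper}
Section \ref{sec:key} proves the integrability principle. Theorem \ref{thm1} is proved in Section \ref{sec:one}, and Section \ref{sec:two} gives the modification needed for Theorem \ref{thm2}. Appendix \ref{app} constructs the regularized solutions.

\section{Integrability from the weighted Fisher information}\label{sec:key}

For $0\le g\in L^1(\R^3)$, let $i[g]:=\int_{\{g>0\}}|\nabla g|^2/g$ if $g\in W^{1,1}(\R^3)$, and $i[g]:=\infty$ otherwise. For a function $f(t,x,v)$, the quantity $i[f]$ is taken in the variable $v$. We write $\la v\ra:=(1+|v|^2)^{1/2}$.

\begin{proposition}\label{prop:key}
Let $f\ge0$ be measurable on $(0,T)\times\R^6$, and let $a\ge0$ be measurable on $S:=(0,T)\times\R^3$. Assume that
\begin{enumerate}[(P1)]
\item $\mathcal E:=\operatorname{ess\,sup}_t\int_{\R^6}\la v\ra^2f<\infty$;
\item $\p_tn+\nabla\cdot j=0$ and $\p_tj+\nabla\cdot\int v\otimes vf\,dv=F$ in $\mathcal D'(S)$, with $F\in L^1(S)$;
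\item $I:=\int_{\{a>0\}}a\,i[f]<\infty$.
\end{enumerate}
Then, with a universal constant $C$,
\begin{equation}\label{key1}
\int_Sa^{1/2}n^{7/6}\le CI^{1/2}\big(\mathcal E+\|F\|_{L^1}\big)^{2/3}.
\end{equation}
If also $a\in L^2_tL^6_x$, then every measurable function $m$ with $0\le m\le n$ satisfies
\begin{equation}\label{key2}
\int_Sam\le CI^{1/3}\big(\mathcal E+\|F\|_{L^1}\big)^{4/9}\,\|a\|_{L^2_tL^6_x}^{2/3}\,\|m\|_{L^\infty_tL^1_x}^{2/9}.
\end{equation}
\end{proposition}

The last factor in \eqref{key2} says that a small mass of particles can absorb only a small amount of heat. The proof rests on two known inequalities. The first is Serre's compensated integrability.

\begin{lemma}[{\cite[Theorem 2.3]{Serre}}]\label{lem:serre}
Let $A\in L^1(\R^4)$ take values in the symmetric positive semidefinite $4\times4$ matrices, and suppose that its row-wise divergence belongs to $L^1(\R^4)$. Then
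\[
\int_{\R^4}(\det A)^{1/3}\le C\|\Div A\|_{L^1}^{4/3}.
\]
\end{lemma}

The cited theorem, applied on a large ball, gives this for smooth compactly supported $A$. The stated form follows by cutting off, mollifying and using Fatou's lemma. A cutoff at radius $R$ adds at most $C\|A\|_{L^1}/R$ to the norm of the divergence.

The second is the Cram\'er--Rao inequality, in the following form.

\begin{lemma}\label{lem:CR}
Let $g\ge0$ satisfy $\int\la v\ra^2g<\infty$ and $i[g]<\infty$. Put $n=\int g$ and $A=\int(1,v)\otimes(1,v)\,g$. Then
\[
3n^{7/3}\le i[g]\,(\det A)^{1/3}.
\]
\end{lemma}

\begin{proof}
We may assume $n>0$. Let $\bar v=n^{-1}\int vg$ and $\Theta=n^{-1}\int(v-\bar v)\otimes(v-\bar v)g$. The matrix $\Theta$ is positive definite because planes have measure zero. Taking the Schur complement gives $\det A=n^4\det\Theta$. By integration by parts and the Cauchy--Schwarz inequality,
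\[
n\tr\Theta^{-1}=-\int\Theta^{-1}(v-\bar v)\cdot\nabla g\le\big(n\tr\Theta^{-1}\big)^{1/2}i[g]^{1/2}.
\]
Hence $i[g]\ge n\tr\Theta^{-1}\ge3n(\det\Theta)^{-1/3}$. Multiply by $(\det A)^{1/3}=n^{4/3}(\det\Theta)^{1/3}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $A(t,x)=\int(1,v)\otimes(1,v)f\,dv$. Take $\chi\in C_c^\infty(0,T)$ with $0\le\chi\le1$ and $\int|\chi'|\le2$. By (P2),
\[
\Div_{t,x}(\chi A)=\chi'\,(n,j)+\chi\,(0,F),
\]
and this has $L^1$ norm at most $2\mathcal E+\|F\|_{L^1}$. Applying Lemma \ref{lem:serre} and letting $\chi\to1$, we get
\[
\int_S(\det A)^{1/3}\le C\big(\mathcal E+\|F\|_{L^1}\big)^{4/3}.
\]
By Lemma \ref{lem:CR}, $a^{1/2}n^{7/6}\le(a\,i[f])^{1/2}(\det A)^{1/6}$ a.e.\ on $\{a>0\}$. The Cauchy--Schwarz inequality now gives \eqref{key1}.

Since $m\le n^{7/9}m^{2/9}$, we have $am\le(a^{1/2}n^{7/6})^{2/3}m^{2/9}a^{2/3}$. H\"older's inequality in $x$, with exponents $\frac32$, $\frac92$ and $9$, gives
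\[
\int_{\R^3}am\le\Big(\int_{\R^3}a^{1/2}n^{7/6}\Big)^{2/3}\|m(t)\|_{L^1}^{2/9}\,\|a(t)\|_{L^6}^{2/3}.
\]
H\"older's inequality in $t$, with exponents $\frac32$ and $3$, and \eqref{key1} then prove \eqref{key2}.
\end{proof}

\section{The case of growing conductivity}\label{sec:one}

This section proves Theorem \ref{thm1}. Throughout we assume \eqref{coef} and \eqref{data}. The condition $\beta>1+2\omega$ enters only in Lemma \ref{lem:Y} and in Section \ref{sec:energy}.

\subsection{The regularized system}

Choose an $L^2$-orthonormal sequence $(w_l)\subset\mathcal V$ whose span is dense in $\mathcal V$ for the $C^1$ norm. Let $X_k$ be the span of $w_1,\dots,w_k$, and let $P_k$ be the orthogonal projection onto $X_k$. We regularize the data by
\[
f_k^0=\min\{f^0,k\}\one_{|x|+|v|\le k},\qquad u_k^0=P_ku^0,\qquad\theta_k^0=\min\{\max\{\theta^0,k^{-1}\},k\}.
\]
Then $f_k^0\le f^0$, $|f_k^0\log f_k^0|\le|f^0\log f^0|$, $\theta_k^0\le\theta^0+1$ and $|\log\theta_k^0|\le|\log\theta^0|$. By dominated convergence, $f_k^0\to f^0$ and $\theta_k^0\to\theta^0$ in $L^1$. For the same reason, the energy and entropy of the regularized data converge to $E^0$ and $\mathcal H^0$.

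For unknowns $(f_k,u_k,\theta_k)$, define
\[
\theta_k^*=\min\{\theta_k,k\},\quad z_k=\one_\Omega\zeta(\theta_k^*),\quad a_k=z_k\theta_k^*,\quad\mu_k=\mu(\theta_k^*),\quad q_k=2\mu_k|Du_k|^2+z_ke_k .
\]
Here $n_k,j_k,e_k$ are formed from $(f_k,u_k)$, and $u_k$ is extended by zero. On the time interval $(0,k)$ we consider
\begin{equation}\label{reg}
\begin{cases}
\p_tf_k+v\cdot\nabla_xf_k=\nabla_v\cdot\big((a_k+k^{-1})\nabla_vf_k+z_k(v-u_k)f_k\big),\\[2pt]
\displaystyle\ddt\int_\Omega u_k\cdot w=\int_\Omega\big((u_k\otimes u_k-2\mu_kDu_k):\nabla w+z_k(j_k-n_ku_k)\cdot w\big)\quad\forall w\in X_k,\\[6pt]
\p_t\theta_k+u_k\cdot\nabla\theta_k-\nabla\cdot(\kappa(\theta_k)\nabla\theta_k)=q_k-3a_kn_k,
\end{cases}
\end{equation}
with zero heat flux and the regularized data.

\begin{lemma}\label{lem:reg}
System \eqref{reg} has a weak solution with the following properties. We have $u_k\in W^{1,\infty}(0,k;X_k)$. The temperature is bounded above and below by positive constants depending on $k$, and it satisfies $\theta_k\in L^2(0,k;H^1(\Omega))$ and $\p_t\theta_k\in L^2(0,k;H^1(\Omega)')$. Finally,
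\[
f_k\in C([0,k];L^2),\qquad\nabla_vf_k\in L^2,\qquad0\le f_k\le C_k(1+|x|^2+|v|^2)^{-10}.
\]
If $B(0)=B'(0)=0$, and $B'$ is Lipschitz and piecewise $C^1$, then
\begin{equation}\label{chain}
\ddt\int_{\R^6}B(f_k)+\int_{\R^6}(a_k+k^{-1})B''(f_k)|\nabla_vf_k|^2=3\int_{\R^6}z_k\big(f_kB'(f_k)-B(f_k)\big).
\end{equation}
\end{lemma}

The proof is in Appendix \ref{app}. We record the identities that we shall use.

The decay of $f_k$ allows any smooth test function $\varphi(x,v)$ that grows at most cubically, together with its derivatives. Thus
\begin{equation}\label{test}
\ddt\int_{\R^6}f_k\varphi=\int_{\R^6}f_k\big(v\cdot\nabla_x\varphi+(a_k+k^{-1})\Delta_v\varphi-z_k(v-u_k)\cdot\nabla_v\varphi\big).
\end{equation}
In particular the mass $M_k:=\int f_k$ is constant. Also, (P2) holds for $f_k$ with $F=z_k(n_ku_k-j_k)$.

For $b\in C^2(0,\infty)$ and $\psi\in C^1([0,k]\times\overline\Omega)$, testing the heat equation with $b'(\theta_k)\psi$ gives
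\begin{multline}\label{heat}
\ddt\int_\Omega b(\theta_k)\psi-\int_\Omega b(\theta_k)(\p_t\psi+u_k\cdot\nabla\psi)+\int_\Omega b'(\theta_k)\kappa(\theta_k)\nabla\theta_k\cdot\nabla\psi\\
=\int_\Omega\Big(-b''(\theta_k)\kappa(\theta_k)|\nabla\theta_k|^2+b'(\theta_k)(q_k-3a_kn_k)\Big)\psi .
\end{multline}

Taking $\varphi=|v|^2/2$ and $w=u_k$, we obtain
\begin{align}
\ddt\frac12\int_{\R^6}|v|^2f_k&=\int_\Omega z_k\,j_k\cdot u_k-\int_{\R^6}z_k|v|^2f_k+3\int_\Omega a_kn_k+\frac{3M_k}k,\label{Ep}\\
\ddt\frac12\int_\Omega|u_k|^2&=\int_\Omega z_k\,j_k\cdot u_k-\int_\Omega z_kn_k|u_k|^2-2\int_\Omega\mu_k|Du_k|^2 .\label{Eu}
\end{align}
The two right-hand sides add up to $-\int_\Omega(q_k-3a_kn_k)+3M_k/k$. Adding \eqref{heat} with $b(s)=s$ and $\psi=1$, we find that the total energy $E_k$ of the regularized solution satisfies
\begin{equation}\label{Etot}
E_k(t)=E_k(0)+3M_kt/k .
\end{equation}

\subsection{Uniform estimates}

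Fix $T>0$, and consider only $k\ge T$. Fix also $\delta\in(0,\frac16]$, and set
\[
\sigma:=\frac{\beta+1-\delta}2,\qquad Y_k:=\int_{Q_T}a_kn_k<\infty .
\]
From now on $C$ may depend on $T$, $\Omega$, $\delta$, the constants in \eqref{coef} and the data, but not on $k$.

Since $\omega\le\frac12$, we have $z_k^3\le Cz_k(1+\theta_k^*)=C(z_k+a_k)$. Young's inequality then gives
\begin{equation}\label{z3}
z_k^3\le C(1+a_k).
\end{equation}

\begin{lemma}\label{lem:unif}
The following estimates hold:
\begin{align}
\sup_{t\le T}\Big(\int_{\R^6}(1+|x|^2+|v|^2)f_k+\int_\Omega(|u_k|^2+\theta_k)\Big)&\le C,\label{u1}\\
\int_{Q_T}(q_k+z_k^3n_k)&\le C(1+Y_k),\label{u2}\\
\|z_k(v-u_k)f_k\|_{L^1(Q_T\times\R^3)}&\le C(1+Y_k)^{2/3},\label{u3}\\
\sup_{t\le T}\int_{\R^6}f_k|\log f_k|+\int_{Q_T}a_k\,i[f_k]&\le C(1+Y_k)^{1/3},\label{u4}\\
\|(1+\theta_k)^\sigma\|^2_{L^2(0,T;H^1(\Omega))}&\le C(1+Y_k).\label{u5}
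\end{align}
\end{lemma}

\begin{proof}
Estimate \eqref{u1} follows from \eqref{Etot} and from \eqref{test} with $\varphi=|x|^2$. Adding \eqref{Ep} and \eqref{Eu} gives $\int_{Q_T}q_k\le C+3Y_k$. Together with \eqref{z3}, this proves \eqref{u2}.

By H\"older's inequality and \eqref{u2},
\begin{equation}\label{zn}
\int_{Q_T}z_kn_k\le C\Big(\int_{Q_T}z_k^3n_k\Big)^{1/3}\le C(1+Y_k)^{1/3}.
\end{equation}
The left-hand side of \eqref{u3} is at most $(\int_{Q_T}z_kn_k)^{1/2}(\int_{Q_T}z_ke_k)^{1/2}$. So \eqref{u3} follows from \eqref{zn} and \eqref{u2}.

For the entropy we use the same regularization of $s\log s$ as in \cite{CS}. Given $\eta\in(0,1)$, apply \eqref{chain} with $B(s)=(s+\eta)\log(1+s/\eta)-s$. Then $B''(s)=1/(s+\eta)$ and $sB'-B\le s$. Adding the constant $(1+\log\eta)M_k$ replaces $B(s)$ by
\[
s\log(s+\eta)+\eta\log(1+s/\eta).
\]
This function lies between $s\log s$ and $s^2+s$, and it tends to $s\log s$ as $\eta\downarrow0$. By dominated and monotone convergence,
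\begin{equation}\label{ent}
\int_{\R^6}f_k(t)\log f_k(t)+\int_{Q_t}a_k\,i[f_k]\le\int_{\R^6}f_k^0\log f_k^0+3\int_{Q_t}z_kn_k .
\end{equation}
Now use the elementary bound
\begin{equation}\label{young}
-s\log s\le\phi s+e^{-\phi}\qquad(s,\phi\ge0)
\end{equation}
with $\phi=|x|^2+|v|^2$. Together with \eqref{u1}, \eqref{zn} and \eqref{ent}, it proves \eqref{u4}.

Finally, following Boccardo and Gallou\"et \cite{BG}, take $b(s)=(1+s)^{1-\delta}/(1-\delta)$ and $\psi=1$ in \eqref{heat}. Since $0<b'\le1$ and $q_k\ge0$,
\[
\delta\int_{Q_T}\frac{\kappa(\theta_k)|\nabla\theta_k|^2}{(1+\theta_k)^{1+\delta}}\le\int_\Omega b(\theta_k(T))+3Y_k\le C+3Y_k .
\]
By \eqref{coef}, this controls $\|\nabla(1+\theta_k)^\sigma\|_{L^2(Q_T)}^2$. By \eqref{u1} and Chebyshev's inequality, at each time $(1+\theta_k)^\sigma\le C$ on a subset of $\Omega$ of measure at least $|\Omega|/2$. Poincar\'e's inequality gives \eqref{u5}.
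\end{proof}

The next lemma closes these estimates.

\begin{lemma}\label{lem:Y}
If $\beta>1+2\omega$, then
\begin{equation}\label{Y}
Y_k\le C ,
\end{equation}
and for all $R\ge1$,
\begin{equation}\label{heattail}
\int_{Q_T}\int_{|v|>R}a_kf_k\le CR^{-4/9}.
\end{equation}
\end{lemma}

\begin{proof}
Choose $\delta$ so small that $\sigma\ge1+\omega$. Then $a_k\le C\one_\Omega(1+\theta_k)^\sigma$. By \eqref{u5} and the Sobolev embedding,
\[
\|a_k\|^2_{L^2_tL^6_x}\le C(1+Y_k).
\]
Apply \eqref{key2} to $f_k$ with $a=a_k$ and $m=n_k$. Using \eqref{u1}, \eqref{u3} and \eqref{u4}, we get
\[
Y_k\le C(1+Y_k)^{\frac19+\frac8{27}+\frac13}=C(1+Y_k)^{20/27}.
\]
Since $Y_k$ is finite, \eqref{Y} follows.

Now apply \eqref{key2} with $m=\int_{|v|>R}f_k\,dv$. By \eqref{u1}, $\|m\|_{L^\infty_tL^1_x}\le CR^{-2}$, and this gives \eqref{heattail}.
\end{proof}

\subsection{Compactness}\label{sec:comp}

In Sections \ref{sec:comp}--\ref{sec:entropy} we use only \eqref{Y} and the inequality $\beta\ge\frac32\omega$. The latter holds under the hypotheses of either theorem. Subsequences are not relabeled, and a diagonal argument makes them independent of $T$.

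\begin{lemma}\label{lem:comp}
There are $f$, $u$ and $\theta$ such that, along a subsequence and for some $r>1$,
\begin{align*}
&f_k\wto f\ \text{ in }L^1((0,T)\times\R^6),\\
&u_k\to u\ \text{ in }L^2(Q_T)\text{ and a.e.},&&\nabla u_k\wto\nabla u\ \text{ in }L^2(Q_T),\\
&\theta_k\to\theta\ \text{ in }L^1(Q_T)\text{ and a.e.},&&\nabla\theta_k\wto\nabla\theta\ \text{ in }L^r(Q_T).
\end{align*}
Moreover, $\theta_k$ is bounded in $L^{\beta+3/2}(Q_T)$, $a_k$ in $L^{3/2}(Q_T)$, and $\kappa(\theta_k)\nabla\theta_k$ in $L^r(Q_T)$.
\end{lemma}

\begin{proof}
The convergence of $f_k$ follows from \eqref{u1}, \eqref{u4} and the Dunford--Pettis theorem.

Since $2\int_\Omega|Du_k|^2=\int_\Omega|\nabla u_k|^2$, the sequence $u_k$ is bounded in $L^\infty(0,T;H)\cap L^2(0,T;V)$. It is therefore bounded in $L^{10/3}(Q_T)$. The bound $\mu_k\le C(1+\theta_k)$ and \eqref{u1}--\eqref{u3} show that, for each $l$, the derivative $\ddt\int_\Omega u_k\cdot w_l$ is bounded in $L^1(0,T)$. By Helly's theorem, $u_k(t)\wto u(t)$ in $H$ for every $t$. Because $V$ embeds compactly in $H$, for each $\eta>0$ there is $N$ such that
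\[
\|w\|_{L^2}\le\eta\|\nabla w\|_{L^2}+\|P_Nw\|_{L^2}\qquad\text{for all }w\in V .
\]
Applied to $w=u_k-u$, this gives strong convergence in $L^2(Q_T)$.

For the temperature, H\"older's inequality gives
\[
\int_\Omega(1+\theta_k)^{2\sigma+2/3}\le\|(1+\theta_k)^\sigma\|_{L^6}^2\,\|1+\theta_k\|_{L^1}^{2/3}.
\]
As $2\sigma+\frac23\ge\beta+\frac32$, the bound on $\theta_k$ follows from \eqref{u5}. The bound on $a_k\le C(1+\theta_k)^{1+\omega}$ follows because $\frac32(1+\omega)\le\beta+\frac32$. Next,
\[
\kappa(\theta_k)|\nabla\theta_k|\le C(1+\theta_k)^{(\beta+1+\delta)/2}\,|\nabla(1+\theta_k)^\sigma|,
\]
and $\beta+1+\delta<\beta+\frac32$. Thus $\kappa(\theta_k)\nabla\theta_k$, and hence $\nabla\theta_k$, is bounded in $L^r(Q_T)$ for some $r>1$.

The products $u_k\theta_k$ are bounded in $L^1(Q_T)$ because $\frac3{10}+\frac23<1$. The heat equation therefore bounds $\p_t\theta_k$ in $L^1(0,T;H^3(\Omega)')$. The Aubin--Lions--Simon lemma \cite{Sim} gives compactness in $L^1(Q_T)$.
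\end{proof}

Write $z=\one_\Omega\zeta(\theta)$ and $a=z\theta$. Then $z_k\to z$, $a_k\to a$ and $\mu_k\to\mu(\theta)$ a.e. The next lemma rules out concentration of $a_kf_k$ at bounded velocities.

\begin{lemma}\label{lem:loc}
For every $R>0$,
\[
\lim_{L\to\infty}\ \sup_k\int_{Q_T\cap\{a_k>L\}}\int_{|v|\le R}a_kf_k=0 .
\]
\end{lemma}

\begin{proof}
For $\lambda\ge2$, use \eqref{chain} with $B(s)=(s\log(s/\lambda)-s+\lambda)\one_{s>\lambda}$. Here $sB'-B=(s-\lambda)_+$, so
\[
\int_{Q_T\times\R^3}a_k\frac{|\nabla_vf_k|^2}{f_k}\one_{f_k>\lambda}\le\int_{\{f^0>\lambda\}}f^0\log f^0+3\int_{Q_T\times\R^3}z_kf_k\one_{f_k>\lambda}.
\]
By H\"older's inequality, \eqref{u2} and \eqref{u4}, the last term is at most $C(\log\lambda)^{-2/3}$. The right-hand side is thus bounded by a quantity $\eta(\lambda)$ that does not depend on $k$ and tends to zero as $\lambda\to\infty$.

Let $h_k=(\sqrt{f_k}-\sqrt\lambda)_+$. Hardy's inequality in $\R^3_v$ gives
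\[
\int_{|v|\le R}h_k^2\le4R^2\int_{\R^3}|\nabla_vh_k|^2=R^2\int_{\R^3}\frac{|\nabla_vf_k|^2}{f_k}\one_{f_k>\lambda}.
\]
We have $f_k\le2\lambda+2h_k^2$, and $a_k$ is bounded in $L^{3/2}(Q_T)$. So the integral in the statement is at most
\[
C\lambda R^3L^{-1/2}+2R^2\eta(\lambda).
\]
Let $L\to\infty$, and then $\lambda\to\infty$.
\end{proof}

We also need some standard facts about products.

\begin{lemma}\label{lem:prod}
Suppose that $g_k\wto g$ in $L^1$, and that $\phi_k\to\phi$ a.e., with $\phi$ finite a.e.
\begin{enumerate}[(a)]
\item If $\phi_k$ is bounded in $L^\infty$, then $\phi_kg_k\wto\phi g$ in $L^1$.
\item If $\phi_k,g_k\ge0$, then $\int\phi g\le\liminf\int\phi_kg_k$.
\item If $g_k\ge0$ and $\sup_k\int_{\{|\phi_k|>L\}}|\phi_k|g_k\to0$ as $L\to\infty$, then $\phi_kg_k\wto\phi g$ in $L^1$. The hypothesis holds if $\sup_k\int|\phi_k|^sg_k<\infty$ for some $s>1$.
\item If $\phi_k\ge0$, then $\int\phi|g|^2\le\liminf\int\phi_k|g_k|^2$.
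\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the Dunford--Pettis and Egorov theorems. For (b) and (c), apply (a) to $\phi_k$ truncated at height $L$, and let $L\to\infty$. For (d), apply (a) to $\min\{\phi_k,L\}^{1/2}$, use the weak lower semicontinuity of the $L^2$ norm, and let $L\to\infty$.
\end{proof}

\subsection{Passing to the limit: the equations}\ 

\medskip\noindent\textbf{Step 1: The kinetic equation.}
We have
\[
|z_k(v-u_k)|^{3/2}=(z_k^3)^{1/4}\big(z_k|v-u_k|^2\big)^{3/4}\le z_k^3+z_k|v-u_k|^2 .
\]
Hence \eqref{u2}, Lemma \ref{lem:loc} and Lemma \ref{lem:prod}(c) give
\begin{equation}\label{conv}
\begin{gathered}
z_kf_k\wto zf\quad\text{and}\quad z_k(v-u_k)f_k\wto z(v-u)f\quad\text{in }L^1(Q_T\times\R^3),\\
a_kf_k\wto af\quad\text{in }L^1(Q_T\times\{|v|\le R\})\quad\text{for every }R>0 .
\end{gathered}
\end{equation}
This proves (II).

For $\varphi\in C_c^\infty(\R^6)$, the right-hand side of \eqref{test} converges weakly in $L^1(0,T)$. So $\int f_k(t)\varphi$ converges uniformly on $[0,T]$. By \eqref{u1} and \eqref{u4}, all the functions $f_k(t)$ lie in one weakly compact subset of $L^1(\R^6)$. Therefore $f$ has a weakly continuous representative, and
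\begin{equation}\label{convt}
f_k(t)\wto f(t)\ \text{ in }L^1(\R^6)\quad\text{for every }t\in[0,T].
\end{equation}

\medskip\noindent\textbf{Step 2: The momentum equation.}
Since $\mu_k\le C(1+\theta_k)$ and $\theta_k\to\theta$ in $L^1(Q_T)$, we have $\sqrt{\mu_k}\to\sqrt\mu$ in $L^2(Q_T)$. The sequence $\sqrt{\mu_k}Du_k$ is bounded in $L^2(Q_T)$, so it converges weakly to $\sqrt\mu Du$. It follows that $\mu_kDu_k\wto\mu Du$ in $L^1(Q_T)$.

The convective term converges strongly in $L^1(Q_T)$, and the drag converges by \eqref{conv}. We obtain (III) for test functions $\chi(t)w_l(x)$. The general case follows by density in $C^1$.

\medskip\noindent\textbf{Step 3: The thermal inequality.}
Lemma \ref{lem:prod}(b) and (d) show that $\zeta e$, $\zeta\theta n$ and $\mu|Du|^2$ belong to $L^1(Q_T)$. Also $\theta\in L^{3/2}(Q_T)$ by Fatou's lemma. For every $L$, the functions $\min\{\kappa(\theta_k),L\}\nabla\theta_k$ converge weakly in $L^1(Q_T)$, with a norm bound independent of $L$. Hence $\kappa\nabla\theta\in L^1(Q_T)$.

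Fix a smooth nonincreasing function $\xi$ with $\xi=1$ on $[0,1]$ and $\xi=0$ on $[2,\infty)$. Put $b_L(s)=\int_0^s\xi(s'/L)\,ds'$. This function is concave, so for $\psi\ge0$ as in (IV), identity \eqref{heat} gives
\begin{multline*}
\int_Q\Big(b_L'(\theta_k)\kappa(\theta_k)\nabla\theta_k\cdot\nabla\psi-b_L(\theta_k)(\p_t\psi+u_k\cdot\nabla\psi)\Big)-\int_\Omega b_L(\theta_k^0)\psi(0)\\
\ge\int_Qb_L'(\theta_k)(q_k-3a_kn_k)\psi .
\end{multline*}
For fixed $L$, the factors $b_L(\theta_k)$, $b_L'(\theta_k)\kappa(\theta_k)$ and $b_L'(\theta_k)a_k$ are uniformly bounded and converge a.e. By Lemma \ref{lem:prod}(a), the left-hand side and the term containing $a_kn_k$ converge. The term containing $q_k$ is lower semicontinuous by parts (b) and (d). Thus the same inequality holds for $(f,u,\theta)$. Letting $L\to\infty$ by dominated convergence proves (IV).

\subsection{The entropy inequality}\label{sec:entropy}

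Take $b=\log$ and $\psi=1$ in \eqref{heat}, and use $a_k/\theta_k\le z_k$. Combining the result with \eqref{ent}, we get
\begin{equation}\label{Hk}
\mathcal H_k(t)+\int_{Q_t}\Big(\frac{\kappa(\theta_k)|\nabla\theta_k|^2}{\theta_k^2}+\frac{q_k}{\theta_k}+a_k\,i[f_k]\Big)\le\mathcal H_k(0)+6\int_{Q_t}z_kn_k ,
\end{equation}
where $\mathcal H_k$ is $\mathcal H$ evaluated on the regularized solution. By \eqref{conv}, the right-hand side converges to $\mathcal H^0+6\int_{Q_t}\zeta n$. We show that each term on the left is lower semicontinuous.

Passing to a subsequence, we have $\theta_k(t)\to\theta(t)$ in $L^1(\Omega)$ and a.e.\ in $\Omega$, for a.e.\ $t$. By \eqref{Hk}, \eqref{u1} and \eqref{u4}, the nonnegative functions $\theta_k-\log\theta_k$ are bounded in $L^\infty(0,T;L^1(\Omega))$. Fatou's lemma shows that $\theta>0$ a.e.\ and that $\log\theta\in L^\infty(0,T;L^1(\Omega))$. It also gives, for a.e.\ $t$,
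\[
-\int_\Omega\log\theta(t)\le\liminf_k\Big(-\int_\Omega\log\theta_k(t)\Big).
\]

Let $\phi=|x|^2+|v|^2$ and $\eta>0$. By \eqref{young}, the convex function $s\mapsto s\log s+\eta\phi s+e^{-\eta\phi}$ is nonnegative. Its integral is therefore weakly lower semicontinuous on $L^1(\R^6)$. Using \eqref{convt} and \eqref{u1}, and letting $\eta\downarrow0$, we get
\[
\int_{\R^6}f(t)\log f(t)\le\liminf_k\int_{\R^6}f_k(t)\log f_k(t).
\]
Together with the bounds already obtained, this completes the proof of (I).

The first two dissipation terms in \eqref{Hk} are lower semicontinuous by Lemma \ref{lem:prod}(b) and (d). For the Fisher information, let $\ell=\liminf_k\int_{Q_t}a_k\,i[f_k]$. For $\Phi\in C_c^\infty(Q_t\times\R^3;\R^3)$, completing the square gives
\[
-\int a_kf_k\big(2\nabla_v\cdot\Phi+|\Phi|^2\big)=\int a_k\big(2\nabla_vf_k\cdot\Phi-f_k|\Phi|^2\big)\le\int_{Q_t}a_k\,i[f_k].
\]
By \eqref{conv}, it follows that $-\int af(2\nabla_v\cdot\Phi+|\Phi|^2)\le\ell$. The Riesz representation theorem in $L^2(af)$ yields a field $G$ with
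\[
\nabla_v(af)=afG,\qquad\int_{Q_t\times\R^3}af|G|^2\le\ell .
\]
Now $af\in L^1(Q_t\times\R^3)$, and $a$ is independent of $v$ and positive a.e.\ in $Q$. Hence $f(s,x,\cdot)\in W^{1,1}(\R^3)$ for a.e.\ $(s,x)\in Q_t$, and $\int_{Q_t}a\,i[f]\le\ell$.

Finally, $\int(v-u)\cdot\nabla_vf\,dv=-3n$ for a.e.\ $(s,x)$. Therefore
\[
\zeta\Big(\theta\,i[f]+\frac e\theta-6n\Big)=\int_{\R^3}\zeta\,\frac{|\theta\nabla_vf+(v-u)f|^2}{\theta f}\,dv ,
\]
and the limit of \eqref{Hk} is (V).

\subsection{Conservation of energy}\label{sec:energy}

We again assume $\beta>1+2\omega$. It remains to show that no energy escapes to infinite particle speed.

\begin{lemma}\label{lem:mom}
We have $N_k:=\int_{Q_T\times\R^3}\la v\ra^3f_k\le C$.
\end{lemma}

\begin{proof}
Take $\varphi=\la v\ra\,v\cdot x/\la x\ra$ in \eqref{test}. Then $|\varphi|\le\la v\ra^2$, $|\nabla_v\varphi|\le2\la v\ra$ and $|\Delta_v\varphi|\le C$. Moreover,
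\[
v\cdot\nabla_x\varphi=\la v\ra\,\frac{|v|^2\la x\ra^2-(v\cdot x)^2}{\la x\ra^3}\ge\frac{\la v\ra|v|^2}{\la x\ra^3}.
\]
Since $\Omega$ is bounded, \eqref{u1} and \eqref{Y} give
\[
N_k\le C+C\int_{Q_T\times\R^3}z_k|v-u_k|\la v\ra f_k\le C+C\Big(\int_{Q_T}z_ke_k\Big)^{1/2}\Big(\int_{Q_T}z_k^3n_k\Big)^{1/6}N_k^{1/3}.
\]
By \eqref{u2}, we have $N_k\le C+CN_k^{1/3}$. Since $N_k$ is finite, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:tail}
For all $R\ge1$,
\[
\sup_k\ \sup_{t\le T}\int_{\{|v|>2R\}}|v|^2f_k(t)\le\int_{\{|v|>R\}}|v|^2f^0+CR^{-2/27}.
\]
\end{lemma}

\begin{proof}
Take $\varphi=|v|^2(1-\xi(|v|/R))$ in \eqref{test}. Then $|\nabla_v\varphi|\le C|v|\one_{|v|>R}$ and $|\Delta_v\varphi|\le C\one_{|v|>R}$.

By \eqref{heattail} and \eqref{u1}, the diffusion term contributes at most $CR^{-4/9}$. By H\"older's inequality, the drag term contributes at most
\[
C\Big(\int_{Q_T}z_ke_k\Big)^{1/2}\Big(\int_{Q_T}\int_{|v|>R}z_k^3f_k\Big)^{1/6}N_k^{1/3}.
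\]
The first and last factors are bounded. By \eqref{z3}, \eqref{u1} and \eqref{heattail}, the integral in the middle factor is at most $CR^{-4/9}$. This gives the claim.
\end{proof}

Lemma \ref{lem:tail} and \eqref{convt} show that $\int|v|^2f_k(t)\to\int|v|^2f(t)$ for every $t$. Along a subsequence, $u_k(t)\to u(t)$ in $L^2(\Omega)$ and $\theta_k(t)\to\theta(t)$ in $L^1(\Omega)$ for a.e.\ $t$. So \eqref{Etot} gives $E(t)=E^0$ for a.e.\ $t$. The third moment bound passes to the limit by Lemma \ref{lem:prod}(b). This proves (VI) and completes the proof of Theorem \ref{thm1}. \qed

\section{The case of bounded friction}\label{sec:two}

When $\zeta$ is bounded, the absorbed heat can be estimated from the two mechanical energy balances alone.

\begin{lemma}\label{lem:Y2}
If $\omega=0$ and $\beta\ge0$, then $Y_k\le C$.
\end{lemma}

\begin{proof}
Subtract \eqref{Eu} from \eqref{Ep}, which cancels the term $\int_\Omega z_k\,j_k\cdot u_k$. Integrating in time and discarding nonnegative terms, we obtain
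\[
3Y_k\le\frac12\int_{\R^6}|v|^2f_k(T)+\frac12\int_\Omega|u_k^0|^2+\int_{Q_T\times\R^3}z_k|v|^2f_k .
\]
Since $z_k\le C_0$, the right-hand side is bounded by \eqref{u1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Use the regularized solutions of Lemma \ref{lem:reg}, and take $\delta=\frac16$ in Lemma \ref{lem:unif}. Lemma \ref{lem:Y2} gives \eqref{Y}, and $\beta\ge\frac32\omega=0$. Thus Sections \ref{sec:comp}--\ref{sec:entropy} apply without change and give (I)--(V).

The fluid part of $E_k(t)$ converges for a.e.\ $t$. The particle part is lower semicontinuous by \eqref{convt}. Hence \eqref{Etot} gives $E(t)\le E^0$ for a.e.\ $t$.
\end{proof}

\appendix
\section{Solvability of the regularized system}\label{app}

We first treat the linear kinetic equation, following the variational method of Degond \cite{Deg}.

\begin{lemma}\label{lem:lin}
Let $\varepsilon>0$. Let $a,z\ge0$ and $u$ be bounded measurable functions of $(t,x)\in(0,T)\times\R^3$, and let $g^0\ge0$ be bounded with compact support. Then the problem
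\[
\p_tg+v\cdot\nabla_xg=\nabla_v\cdot\big((a+\varepsilon)\nabla_vg+z(v-u)g\big),\qquad g(0)=g^0,
\]
has exactly one weak solution with $\la v\ra g,\ \nabla_vg\in L^2$. This solution belongs to $C([0,T];L^2)$, obeys \eqref{chain} with $k^{-1}$ replaced by $\varepsilon$, and satisfies
\[
0\le g\le C(1+|x|^2+|v|^2)^{-10},\qquad\|\nabla_vg\|_{L^2}\le C .
\]
The constant $C$ depends only on $T$, $\varepsilon$, $g^0$ and the suprema of $a$, $z$ and $|u|$.
\end{lemma}

\begin{proof}
We use the following chain rule. Suppose that $g,\nabla_vg,G,h\in L^2$ and $\p_tg+v\cdot\nabla_xg=\nabla_v\cdot G+h$. Then $g\in C([0,T];L^2)$ and, for $B$ as in Lemma \ref{lem:reg},
\begin{equation}\label{cr}
\ddt\int B(g)=\int B'(g)h-\int B''(g)\nabla_vg\cdot G .
\end{equation}
To see this, mollify at scale $r$ in $x$ and at scale $r^2$ in $v$. The commutator with $v\cdot\nabla_x$ is $O(r)\|g\|_{L^2}$ in $L^2$, and all other terms converge strongly. The energy identity for the difference of two mollifications gives the time continuity. Letting $r\downarrow0$ gives \eqref{cr}.

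For existence, replace $v$ in the friction term by $v_m=v/(1+|v|/m)$. This field is bounded, with $|v_m|\le|v|$ and $0\le\nabla_v\cdot v_m\le3$. After multiplication by a decaying exponential in time, the problem is coercive on $L^2_{t,x}H^1_v$. The representation theorem of J.-L.~Lions therefore gives a solution $g_m$; see \cite[Appendix A]{Deg}.

The function $W=e^{\lambda t}(1+|x|^2+|v|^2)^{-10}$ satisfies
\[
|v\cdot\nabla_xW|+|\Delta_vW|+\la v\ra|\nabla_vW|\le CW .
\]
It is thus a supersolution for some $\lambda$ independent of $m$. Apply \eqref{cr} with $B(s)=s_+^2$ to $-g_m$ and to $g_m-CW$, with $C$ so large that $g^0\le CW(0)$. Gr\"onwall's lemma gives $0\le g_m\le CW$. Taking $B(s)=s^2$ bounds $\nabla_vg_m$ in $L^2$, uniformly in $m$. Any weak limit of $g_m$ solves the original problem and obeys the stated bounds.

Identity \eqref{chain} follows from \eqref{cr}, because $sB''(s)=(sB'-B)'(s)$ and $\nabla_v\cdot(v-u)=3$. The same identity with $B(s)=s^2$, applied to the difference of two solutions, proves uniqueness.
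\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:reg}]
Fix $k$, and let $R^2=2E_k(0)+6M_k+1$. Consider the closed convex set
\[
\mathcal K=C([0,k];X_k)\times\{\tilde\theta\in L^2(Q_k):\tilde\theta\ge0\}.
\]
Given $(\tilde u,\tilde\theta)\in\mathcal K$, let $\hat u(t)$ be the radial projection of $\tilde u(t)$ onto the $L^2$ ball of radius $R$ in $X_k$. Form $z$, $a$ and $\mu$ from $\min\{\tilde\theta,k\}$, as in Section \ref{sec:one}. We define $(u,\theta)$ in three steps.

First, let $f$ be the solution given by Lemma \ref{lem:lin}, with coefficients $(a,z,\hat u)$, $\varepsilon=k^{-1}$ and datum $f_k^0$. Then $n$, $j$ and
\[
q:=2\mu|D\hat u|^2+z\int_{\R^3}|v-\hat u|^2f\,dv
\]
are bounded, uniformly over $\mathcal K$.

Second, define $u$ by integrating the second equation of \eqref{reg} in time from $u_k^0$, with $\hat u$ and $f$ on the right-hand side. Then $u$ is bounded in $W^{1,\infty}(0,k;X_k)$, uniformly over $\mathcal K$.

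Third, let $L=k+k\sup_{\mathcal K}\|q\|_{L^\infty}$. Let $\theta$ solve the linear Neumann problem
\[
\p_t\theta+\hat u\cdot\nabla\theta-\nabla\cdot\big(\kappa(\min\{\tilde\theta,L\})\nabla\theta\big)+3zn\,\frac{k}{\max\{\tilde\theta,k\}}\,\theta=q,\qquad\theta(0)=\theta_k^0 .
\]
This problem is uniformly parabolic with bounded coefficients, so it has a unique weak solution \cite{LSU}. The maximum principle gives $k^{-1}e^{-C_kt}\le\theta\le L$. The energy estimate bounds $\theta$ in $L^2(0,k;H^1(\Omega))$ and $\p_t\theta$ in $L^2(0,k;H^1(\Omega)')$, uniformly over $\mathcal K$.

By the Arzel\`a--Ascoli and Aubin--Lions theorems, the map $(\tilde u,\tilde\theta)\mapsto(u,\theta)$ sends $\mathcal K$ into a compact subset of $\mathcal K$. It is also continuous. Indeed, along a convergent sequence of inputs, the coefficients converge boundedly a.e., up to a subsequence. The kinetic solutions then converge weakly to the solution with the limiting coefficients, by the bounds and the uniqueness in Lemma \ref{lem:lin}. Their moments converge weakly$^*$ in $L^\infty$. Compactness and uniqueness for the linear heat equation identify the limit of $(u,\theta)$.

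Schauder's theorem gives a fixed point. Since $\theta\le L$, the truncation in $\kappa$ is inactive, and the zeroth-order term equals $3an$. As long as $\|u(t)\|_{L^2}\le R$, the triple $(f,u,\theta)$ solves \eqref{reg}. On that time interval, \eqref{Etot} gives
\[
\|u(t)\|_{L^2}^2\le2E_k(0)+6M_k<R^2 .
\]
By continuity, $\hat u=u$ on all of $[0,k]$, and the proof is complete.
\end{proof}

\end{document}
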